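\documentclass[11pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{ques}{Question}
\newtheorem*{prop}{Proposition}

\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Kt}{K^{\mathrm{top}}}
\newcommand{\Ki}{K^{\mathrm{inf}}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Algebraic K-Theory of the Algebra of Compact Operators on a Banach Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract.} By the solution of Karoubi's conjecture, the algebraic and topological K-groups of the algebra $\K(E)$ of compact operators agree when $E$ is an infinite dimensional Hilbert space. It is shown that they agree in positive degrees for every infinite dimensional $\cL_p$-space, but not for $\ell_1\oplus\ell_2$, where they first differ in degree four. For a finite direct sum of such spaces they agree if and only if the sum is reflexive or all the exponents are equal. These results come from a general comparison theorem with a sharp range of degrees and from an obstruction which detects finite cotype. It is also shown that, if $C_p$ is Johnson's space, then the algebra of approximable operators on $E\oplus C_p$ is H-unital for every Banach space $E$. This answers a question of Willis.

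\section*{Introduction}

All Banach spaces are complex. We write $\B(E)$ and $\K(E)$ for the algebras of bounded and of compact operators on a non-zero space $E$, and $\F(E)$ for the closure of the finite rank operators. Thus $\F(E)=\K(E)$ when $E$ has the approximation property. Topological K-theory does not distinguish between the algebras $\F(E)$: any rank one projection induces an isomorphism of $\Kt_n(\C)$ with $\Kt_n(\F(E))$, which is therefore $\Z$ for even $n$ and $0$ for odd $n$. Our subject is the algebraic K-theory of these algebras. Say that a Banach algebra $A$ has the \emph{Karoubi property} if the comparison map
\[c_n:K_n(A)\longrightarrow \Kt_n(A)\]
is an isomorphism for every $n\geq1$.

Karoubi conjectured that stable $C^*$-algebras have this property, and this was proved by Suslin and Wodzicki \cite{SW}. The extensions in \cite{Wo4,CT,CP,KW} concern algebras which are stable, in one sense or another, under tensoring with operators on Hilbert space. An essential step in the proof is H-unitality, and Wodzicki asked in \cite{Wo2} for which $E$ the algebra $\K(E)$ is H-unital. He showed that the bounded compact approximation property suffices \cite{Wo3}. Willis \cite{Wi} showed that $\F(E\oplus C_1)$ is right flat exactly when $E$ has the approximation property. It is then H-unital, and he asked whether it is H-unital for all $E$.

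Theorem 1 below answers Willis's question affirmatively. The main purpose of the paper, however, is to find out whether the conclusion of Karoubi's conjecture survives the passage from Hilbert spaces to Banach spaces. This turns out to depend on the geometry of the space. Theorem 3 gives a sufficient condition and Theorem 4 an obstruction. Together they settle the problem for all finite direct sums of $\cL_p$-spaces (Theorems 5 and 6). For instance, $\K(\ell_1)$, $\K(c_0)$ and $\K(\ell_3\oplus\ell_4)$ have the Karoubi property, whereas
\[K_n(\K(\ell_1\oplus\ell_2))\cong 0,\ \Z,\ 0,\ \Z\oplus\C\qquad\text{for } n=1,2,3,4.\]
The first failure for $\ell_1\oplus\ell_q$ can be placed in any even degree from four onwards by choosing $q$ suitably.

\section*{Some K-Theory and Cyclic Homology}

Algebras need not have a unit. In all complexes the tensor products are algebraic and are taken over $\Q$. An algebra $A$ is \emph{H-unital} if
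\[0\longleftarrow A\stackrel{\delta}{\longleftarrow}A\otimes A\stackrel{\delta}{\longleftarrow}A\otimes A\otimes A\longleftarrow\cdots\]
is exact, where $\delta$ is the alternating sum of the maps which multiply two adjacent factors.

For $i<n$ let $d_i$ be the map on $A^{\otimes(n+1)}$ which multiplies $a_i$ and $a_{i+1}$ in $a_0\otimes\cdots\otimes a_n$. Let $d_n$ send this tensor to $a_na_0\otimes a_1\otimes\cdots\otimes a_{n-1}$, and put $b=\sum(-1)^id_i$. If $A$ is an ideal in a unital algebra $B$, then the Hochschild homology $HH_*(B,A)$ is the $b$-homology of
\[C_n(B,A)=\ker\bigl(B^{\otimes(n+1)}\to(B/A)^{\otimes(n+1)}\bigr).\]
The cyclic homology $HC_*(A)$ is the $b$-homology of $C^\lambda(A)$, where $C^\lambda_n(A)$ is the quotient of $A^{\otimes(n+1)}$ in which rotating the factors by one place is identified with multiplying by $(-1)^n$. The groups $K_n(A)$ and $HH_n(A)$ are the relative groups of $A$ in its unitization. There is Connes' exact sequence
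\begin{equation}\label{sbi}
HC_{n-1}(A)\to HH_n(A)\to HC_n(A)\to HC_{n-2}(A),
\end{equation}
see \cite{Lo}. We shall also use Weibel's homotopy K-groups $KH_n$ and Corti\~nas's infinitesimal K-groups $\Ki_n$, but only through the following known facts.

\begin{description}
\item[(K1)] If $A$ is an H-unital ideal in a $\Q$-algebra $R$, then $K_n(A)\to K_n(R,A)$ is an isomorphism, and likewise for $HH_n$ and $HC_n$ \cite{SW,Wo2}.

\item[(K2)] Each of $KH_*$ and $\Ki_*$ vanishes on nilpotent $\Q$-algebras and has a long exact sequence for every extension of $\Q$-algebras. If $I$ is an ideal in a unital algebra containing elements $u,v$ with $vu=1$, then $a\mapsto uav$ induces the identity on these groups of $I$. See \cite{Co1} and \cite[Proposition 2.2.6, sections 5 and 11.2]{Co2}.

\item[(K3)] If $\Ki_*(A)\to\Ki_*(A[z_1,\dots,z_k])$ is an isomorphism for every $k$, then $K_0(A)=KH_0(A)$ and there is an exact sequence
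\[KH_{n+1}(A)\to HC_{n-1}(A)\to K_n(A)\to KH_n(A)\to HC_{n-2}(A).\]
See \cite[section 2.2, Proposition 3.1.4 and Lemma 3.2.1]{CT}.

\item[(K4)] For Banach algebras, $c_n$ factors through natural maps $KH_n\to\Kt_n$ which commute with connecting homomorphisms. Indeed, $c_n$ comes from a natural map of spectra \cite{Ro}, $KH$ is formed from the $K$-spectra of polynomial functions on simplices, and $\Kt$ is homotopy invariant.

\item[(K5)] Let $e$ be an idempotent in a unital ring $R$. Suppose that $Re\otimes_{eRe}eR\to ReR$ is bijective and that $\mathrm{Tor}_i^{eRe}(Re,eR)=0$ for $i>0$. Then there is a long exact sequence
\[\cdots\to K_{n+1}(R/ReR)\to K_n(eRe)\to K_n(R)\to K_n(R/ReR)\to\cdots\]
ending in degree $0$. This is \cite[Theorem 0.5]{NR} applied to the map $0\to Re$. The hypothesis of that theorem, that $\mathrm{Tor}^R_i(R/ReR,R/ReR)=0$ for $i>0$, holds because $(R/ReR)\otimes^L_RRe\otimes^L_{eRe}eR=0$.
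\end{description}

\section*{A Homotopy Invariance Lemma}

A unital Banach algebra $B$ is \emph{properly infinite} if it contains $s_1,s_2,t_1,t_2$ with $t_is_j=\delta_{ij}1$. The elements $s_2^ks_1$ and $t_1t_2^k$ then form an infinite system of the same kind. For $B=\B(E)$ the condition says that $E$ contains a complemented copy of $E\oplus E$.

Let $A$ be a closed ideal in such an algebra $B$. Let $\A$ be the Fr\'echet algebra of smooth functions $[0,1]^d\to A$ which vanish on some given union of faces, the case $\A=A$ being allowed. The next lemma and its corollary adapt known methods to this setting. The subdivision argument is that of \cite[chapter 3]{CMR} and \cite{AC}, and the use of nilpotent quotients and of $\Ki$ follows \cite{CT,CP}.

\begin{lemma}
Let $D$ be a unital $\Q$-algebra and let $G$ be $KH_n(D\otimes-)$ or $\Ki_n(D\otimes-)$. Then the evaluations $\ev_0,\ev_1:C^\infty([0,1],\A)\to\A$ satisfy $G(\ev_0)=G(\ev_1)$.
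\end{lemma}

\begin{proof}
Put $P=C^\infty([0,1],\A)$. Suppose that $I$ is an ideal in a unital algebra $R$ and that $\xi,\eta:P\to R$ are homomorphisms which agree modulo $I$. The algebra $\{(f,r)\in P\times R:r-\xi(f)\in I\}$ is an extension of $P$ by $I$ with the two splittings $(1,\xi)$ and $(1,\eta)$. By (K2), the difference $G(1,\xi)-G(1,\eta)$ is a map
\[[\xi,\eta]:G(P)\to G(I).\]
It is natural in the pair $(R,I)$, it satisfies $[\xi,\eta]+[\eta,\zeta]=[\xi,\zeta]$, and it equals $G(\xi)-G(\eta)$ if $\xi$ and $\eta$ take values in $I$. By (K2) again, $[u\xi v,u\eta v]=[\xi,\eta]$ if $vu=1$. Finally, let $e$ be an idempotent, let $\xi,\eta$ take values in $eRe$, and let $\zeta$ take values in $(1-e)R(1-e)$. Then $[\xi+\zeta,\eta+\zeta]=[\xi,\eta]$. For both sides come from the pair $(eRe\times(1-e)R(1-e),\,eIe)$, and the projection onto $eRe$ is the identity on $eIe$.

Make the dyadic subintervals $x$ of $[0,1]$ into a tree by joining each to its two halves, and let $2^{-|x|}$ be the length of $x$. Let $R$ consist of the matrices $(a_{xy})$ whose entries form a bounded subset of $\A\oplus\C1$ and vanish when the distance from $x$ to $y$ exceeds some number depending on the matrix. Let $I_k$ be the ideal of those for which $\{2^{k|x|}a_{xy}\}$ is a bounded subset of $\A$. Let $j:\A\to I_1$ be the inclusion as the corner at the root.

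For $f$ in $P$ let $\xi(f)$, $\eta(f)$ and $\zeta(f)$ be the diagonal matrices whose entries at $x$ are the values of $f$ at the left endpoint, the midpoint and the right endpoint of $x$. These homomorphisms agree modulo $I_1$. Let $u_1,u_2\in R$ be the matrices of the injections which send an interval to its left and to its right half, and let $v_1,v_2$ be their transposes. Then $v_iu_i=1$ and
\[\xi=j\,\ev_0+u_1\xi v_1+u_2\eta v_2,\qquad \zeta=j\,\ev_1+u_1\eta v_1+u_2\zeta v_2,\]
where the three summands lie in three orthogonal corners. Changing one summand at a time gives
\[[\xi,\zeta]=G(j\,\ev_0)-G(j\,\ev_1)+[\xi,\eta]+[\eta,\zeta].\]
Hence $G(j)G(\ev_0)=G(j)G(\ev_1)$, and it remains to show that $G(j)$ is injective.

Choose $s_i,t_i\in B$, $i=1,2,3$, with $t_is_l=\delta_{il}1$, and let $M$ bound their norms. Label $x$ by a word $i_1\dots i_{|x|}$ in the letters $1,2$, and put $\sigma_x=s_{i_1}\cdots s_{i_{|x|}}s_3$ and $\tau_x=t_3t_{i_{|x|}}\cdots t_{i_1}$. Then $\tau_x\sigma_y=\delta_{xy}1$. If $2^k>2M^2$, the series $\pi(a)=\sum_{x,y}\sigma_xa_{xy}\tau_y$ converges absolutely in every $C^l$-norm for $a$ in $I_k$, and it defines a homomorphism $\pi:I_k\to\A$. The map $j$ takes values in $I_k$ and $\pi j(a)=s_3at_3$, and so $G(\A)\to G(I_k)$ is injective. Since $I_1/I_k$ is nilpotent, $G(I_k)\to G(I_1)$ is an isomorphism.
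\end{proof}

\begin{corollary}
If $A$ is a closed ideal in a properly infinite Banach algebra, then for each $n\geq1$ there is an exact sequence
\[\Kt_{n+1}(A)\to HC_{n-1}(A)\to K_n(A)\stackrel{c_n}{\longrightarrow}\Kt_n(A)\to HC_{n-2}(A).\]
\end{corollary}

\begin{proof}
Take $D=\Q[z_1,\dots,z_k]$. The homomorphism $z^\nu\otimes a\mapsto z^\nu\otimes(s\mapsto s^{|\nu|}a)$ joins the identity map of $D\otimes\A$ to the retraction onto $\A$. By the lemma, (K3) therefore applies to every $\A$. It remains to show that $KH_n(A)\to\Kt_n(A)$ is an isomorphism for $n\geq1$.

Let $P_d$ consist of the smooth functions $[0,1]^d\to A$ which vanish on all faces except that where the last coordinate is $1$. Let $\Omega_d$ consist of those which vanish on the whole boundary, with $\Omega_0=A$. There are extensions $0\to\Omega_d\to P_d\to\Omega_{d-1}\to0$. Scaling the last variable contracts $P_d$, and so $KH_*(P_d)=0$ by the lemma. Thus $KH_n(A)\cong KH_0(\Omega_n)=K_0(\Omega_n)$. The corresponding extensions of algebras of continuous functions give $\Kt_n(A)\cong K_0(C_0((0,1)^n,A))$. By (K4) the map in question is thereby identified with that induced by the inclusion $\Omega_n\subset C_0((0,1)^n,A)$. This is an isomorphism on $K_0$, because $\Omega_n$ is dense and its matrix algebras are closed under holomorphic functional calculus.
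\end{proof}

\section*{H-Unitality of $\F(E)$}

Say that a Banach space $Y$ \emph{absorbs} $X$ if there is a constant $C$ with the following property. For every sequence $X_1,X_2,\dots$ of finite dimensional subspaces of $X$ there are operators $u_k:X_k\to Y$ and finite rank operators $v_k:Y\to X$ such that
\[\|u_k\|\leq C^k,\qquad\|v_k\|\leq C^k,\qquad v_ju_kx=\delta_{jk}x\quad(x\in X_k).\]
Absorption is transitive, as may be seen by applying the second absorption to the spaces $u_kX_k$. If $Y_i$ absorbs $X_i$ for $i=1,2$, then $Y_1\oplus Y_2$ absorbs $X_1\oplus X_2$. A space absorbs whatever is absorbed by one of its complemented subspaces.

Johnson's space $C_p$ \cite{Jo} is the $\ell_p$-sum of a sequence of finite dimensional spaces which is dense for the Banach--Mazur distance and in which each term recurs infinitely often. A space is an \emph{$\cL_p$-space} if, for some $\lambda$, each finite dimensional subspace lies in one which is $\lambda$-isomorphic to some $\ell_p^n$. We always take $\cL_p$-spaces to be infinite dimensional. They have the bounded approximation property \cite{LR}, and they include the infinite dimensional spaces $L_p(\mu)$ and $C(K)$.

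\begin{lemma}
\emph{(a)} $C_p$ absorbs every Banach space.

\emph{(b)} If $E$ has the bounded approximation property and $\B(E)$ is properly infinite, then $E$ absorbs itself.

\emph{(c)} A space which does not have finite cotype absorbs every $\cL_\infty$-space.

\emph{(d)} For $1\leq p\leq\infty$, any two $\cL_p$-spaces absorb each other.
\end{lemma}

\begin{proof}
(a) Send the spaces $X_k$ to distinct summands of $C_p$ which are $2$-isomorphic to them.

(b) There are uniformly bounded finite rank operators $w_k$ which are the identity on $X_k$. Take $u_k=s_2^ks_1|_{X_k}$ and $v_k=w_kt_1t_2^k$.

(c) Let $Y$ be the space. It suffices, given integers $n_k$, to find uniformly bounded $u_k:\ell_\infty^{n_k}\to Y$ and $v_k:Y\to\ell_\infty^{n_k}$ with $v_ju_k=\delta_{jk}1$. Suppose that these have been found for $j<k$, and let $V$ be the span of the ranges of those $u_j$. Choose a closed subspace $Y_0\subset\bigcap_{j<k}\ker v_j$ of finite codimension such that $\|x\|\leq2\|x+y\|$ for $x\in V$ and $y\in Y_0$. By the Maurey--Pisier theorem \cite[chapter 14]{DJT} there is $u_k:\ell_\infty^{n_k}\to Y_0$ with $\|x\|\leq\|u_kx\|\leq2\|x\|$. The operator which is $0$ on $V$ and $u_k^{-1}$ on the range of $u_k$ has norm at most $3$. Let $v_k$ be a Hahn--Banach extension of it.

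(d) The case $p=\infty$ follows from (c). For $p<\infty$, disjoint blocks of coordinates show that $\ell_p$ absorbs every $\cL_p$-space, and every $\cL_p$-space has a complemented copy of $\ell_p$ \cite[Proposition 7.3]{LP}.
\end{proof}

Write $\F(W,X)$ for the closure of the finite rank operators from $W$ to $X$. The lifting in the next proof is the device used in \cite{Jo} and \cite[Theorem 1]{Wi}. In \cite{Wi} it is applied to operators, and the approximation property is needed in order to preserve the relations between them. Here it is applied to series of finite rank operators, and the ambiguity in the choice of series is removed by a resolution of length one.

\begin{thm}
If $Y$ absorbs $X$, then for every Banach space $W$ the sequence
\[0\leftarrow\F(W,X)\stackrel{\delta}{\leftarrow}\F(Y,X)\otimes\F(W,Y)\stackrel{\delta}{\leftarrow}\F(Y,X)\otimes\F(Y)\otimes\F(W,Y)\leftarrow\cdots\]
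is exact. In particular $\F(E)$ is H-unital if $E$ absorbs itself, and $\F(E\oplus C_p)$ is H-unital for every Banach space $E$.
\end{thm}

\begin{proof}
For a contravariant linear functor $M$ from Banach spaces to vector spaces, let $D(M)$ be the complex
\[0\leftarrow M(W)\leftarrow M(Y)\otimes\F(W,Y)\leftarrow M(Y)\otimes\F(Y)\otimes\F(W,Y)\leftarrow\cdots.\]
Let $S(V)$ be the space of sequences $(T_k)_{k\geq1}$ of finite rank operators $V\to X$ with $\|T_k\|^{1/k}\to0$. There is an exact sequence, natural in $V$,
\[0\longrightarrow S(V)\stackrel{\partial}{\longrightarrow}S(V)\stackrel{\Sigma}{\longrightarrow}\F(V,X)\longrightarrow0,\]
where $\Sigma$ is summation and $(\partial T)_k=T_k-T_{k-1}$, with $T_0=0$. Indeed, an element of $\F(V,X)$ can be approximated by finite rank operators as rapidly as we please. Also, if $\sum T_k=0$, then the partial sums $\sum_{j\leq k}T_j=-\sum_{j>k}T_j$ form an element of $S(V)$. We obtain a short exact sequence of complexes, and so it suffices to show that $D(S)$ is exact.

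Let $z$ be a cycle in $D(S)$. Write it as a finite sum of elementary tensors, with first factors $(T^i_k)_k$. Let $X_k$ be the span over $i$ of the ranges of the $T^i_k$, and choose $u_k,v_k$ as in the definition of absorption. Put $\lambda_k=k^{-k}+\max_i\|T_k^i\|^{1/2}$, so that $\lambda_k^{1/k}\to0$. Let $S'(V)$ consist of the sequences for which $T_k$ has range in $X_k$ and $\|T_k\|=O(\lambda_k^2)$. Then $z$ is a cycle in the subcomplex $D(S')$. The formula
\[\rho(T)=\sum_k\lambda_k^{-1}u_kT_k\]
defines a natural map $\rho:S'(V)\to\F(V,Y)$. Hence the chain $z'$ obtained by applying $\rho$ to the first factor of $z$ is a cycle. The sequence $v=(\lambda_kv_k)_k$ belongs to $S(Y)$, and $v\rho(T)=T$ for all $T$ in $S'(V)$. Therefore $\delta(v\otimes z')=z-v\otimes\delta z'=z$.

The last assertions follow on taking $W=X=Y$ and using Lemma 2(a).
\end{proof}

The proof applies equally with tensor products over $\C$. Gr\o nb\ae k has shown that $\F(E\oplus C_p)$ is self-induced, which is a condition on the first terms of the completed complex, and has related approximate factorization to Morita equivalence \cite{Gr1}. The next theorem is a K-theoretic counterpart of the latter result.

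\begin{thm}
If $X$ and $Y$ absorb each other, then the corner inclusions $\F(X)\to\F(X\oplus Y)\leftarrow\F(Y)$ induce isomorphisms on $K_n$ for $n\geq1$. They therefore identify the maps $c_n$ for $\F(X)$ with those for $\F(Y)$.
\end{thm}

\begin{proof}
By transitivity $X$ and $Y$ absorb themselves. Hence so does $X\oplus Y$, and $A=\F(X\oplus Y)$ is H-unital. Let $e$ be the projection onto $Y$, and put $R=A+\Q e+\Q(1-e)$ and $\Lambda=eRe=\F(Y)+\Q e$. Then $Re=\Lambda\oplus\F(Y,X)$ and $eR=\Lambda\oplus\F(X,Y)$. For $W=X$, the sequence in Theorem 1 without its first term is the normalized bar complex which computes $\mathrm{Tor}^\Lambda_*(\F(Y,X),\F(X,Y))$. So this is $\F(X)$ in degree $0$ and vanishes in higher degrees. Thus (K5) applies, and $R/ReR=\Q$.

The map $R\to\Q$ is split by the unit, and so (K5) shows that the inclusion $\Lambda\times\Q(1-e)\to R$ is an isomorphism on $K_n$. Passing to the kernels of the split surjections onto $K_n(\Q\times\Q)$ gives $K_n(\F(Y))\cong K_n(R,A)$. The latter group is $K_n(A)$ by (K1). The same argument applies to $X$.
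\end{proof}

\section*{The Karoubi Property for $\F(E)$}

An \emph{amplification of multiplicity $N$} of a unital Banach algebra $B$ is a homomorphism of the form
\[\phi(a)=\sum_{l=1}^Ns_lat_l,\qquad\text{where }s_l,t_l\in B\text{ and }t_ks_l=\delta_{kl}1.\]
Amplifications may be composed, and the multiplicities then multiply. Put
\[\alpha(B)=\inf\frac{\log\|\phi\|}{\log N},\]
the infimum being over all amplifications with $N\geq2$, and write $\alpha(E)$ for $\alpha(\B(E))$. This number is finite exactly when $B$ is properly infinite.

Infinite repetition has been used to prove vanishing theorems for cyclic and Hochschild homology in \cite{Wo1} and \cite{Gr2}. In the next proof the repeated copies grow in norm, and the growth is offset by sharing a weight among all the factors of a cycle.

\begin{thm}
Let $A$ be an H-unital closed ideal in a unital Banach algebra $B$. If $n\geq1$ and $n\,\alpha(B)<1$, then $HH_j(A)=HC_j(A)=0$ for $j<n$, and $c_n:K_n(A)\to\Kt_n(A)$ is an isomorphism.
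\end{thm}

\begin{proof}
By (K1), the sequence (\ref{sbi}) and Corollary 1, it suffices to show that $HH_j(B,A)=0$ when $(j+1)\alpha(B)<1$.

An amplification $\phi$ of multiplicity $N$ acts on $HH_j(B,A)$ as multiplication by $N$. To see this, put
\[h(a_0\otimes\cdots\otimes a_j)=\sum_{i=0}^j\sum_{l=1}^N(-1)^i\,a_0t_l\otimes\phi(a_1)\otimes\cdots\otimes\phi(a_i)\otimes s_l\otimes a_{i+1}\otimes\cdots\otimes a_j.\]
The relations $\phi(a)s_l=s_la$ and $t_l\phi(a)=at_l$ give $bh+hb=N-\phi^{\otimes(j+1)}$, and $h$ preserves $C_*(B,A)$.

Choose $\phi$ with $N\geq2$ and $\|\phi\|^{j+1}<N$. For a positive integer $k$ put
\[\iota(a)=s_1at_1,\qquad\theta(a)=s_2\,\phi^{k(j+1)}(a)\,t_2,\qquad\mu=N^{-k}.\]
Then $\iota$ and $\theta$ are amplifications of multiplicities $1$ and $\mu^{-(j+1)}$, and the idempotents $e=\iota(1)$ and $f=\theta(1)$ are orthogonal. Fix $k$ so large that $\mu\|\theta\|<1$, and define bounded linear maps on $B$ by
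\[\Psi=\sum_{i\geq0}\mu^i\theta^i\iota,\qquad\Psi_2=\sum_{i\geq0}\mu^{2i}\theta^i\iota.\]
They preserve $A$ because $A$ is closed. The homomorphisms $\theta^i\iota$ take values in mutually orthogonal corners, and so $\Psi(a)\Psi(a')=\Psi_2(aa')$.

Since $B$ is unital, $C_*(B,A)$ is a simplicial vector space. By the normalization theorem, every class in $HH_j(B,A)$ is represented by a chain $z$ with $d_iz=0$ for \emph{each} $i$. Put $x=\Psi^{\otimes(j+1)}z$. Then $d_ix$ is obtained from $d_iz$ by applying $\Psi_2$ in one place and $\Psi$ in the others, and so $x$ is a cycle.

The cycle $x$ lies in the complex of the pair $(eBe\times fBf,\,eAe\times fAf)$. Hochschild homology is additive on products of unital algebras, and so $x$ is homologous to the sum of its projections to the two factors. Since $\Psi=\iota+\mu\theta\Psi$ and $\mu$ is rational, these projections are $\iota^{\otimes(j+1)}z$ and $\mu^{j+1}\theta^{\otimes(j+1)}x$. Hence in $HH_j(B,A)$ we have
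\[[x]=[z]+\mu^{j+1}\mu^{-(j+1)}[x],\]
and $[z]=0$.
\end{proof}

To estimate $\alpha(E)$, suppose that the spaces $E^N$ are given norms which make them uniformly isomorphic to $E$ and for which $\|T\oplus\cdots\oplus T\|\leq CN^a\|T\|$ for all $T$ in $\B(E)$. Transporting $T\oplus\cdots\oplus T$ to $E$ gives an amplification of norm $O(N^a)$, and so $\alpha(E)\leq a$.

Two such norms will be used. One is the norm of $\ell_p^N(E)$. The other, for a Banach lattice, is the norm $\|(\sum|x_i|^2)^{1/2}\|$ of $E(\ell_2^N)$. By the Grothendieck--Krivine inequality \cite[Theorem 1.f.14]{LT} there is an absolute constant $\kappa$ such that
\begin{equation}\label{gk}
\|T\oplus\cdots\oplus T:X(\ell_2^N)\to Y(\ell_2^N)\|\leq\kappa\|T\|
\end{equation}
for every operator $T:X\to Y$ between Banach lattices. If $E\cong E(\ell_2)$, then (\ref{gk}) also shows that the spaces $E(\ell_2^N)$ are uniformly isomorphic to $E(\ell_2)(\ell_2^N)=E(\ell_2)$, and hence to $E$.

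\begin{corollary}
$\F(E)$ has the Karoubi property in each of the following cases:

\emph{(a)} $E$ has the bounded approximation property and is isomorphic to $c_0(E)$ or to $\ell_p(E)$ for some $1\leq p\leq\infty$;

\emph{(b)} $E$ is a Banach lattice with the bounded approximation property and $E\cong E(\ell_2)$;

\emph{(c)} $E$ is an $\cL_p$-space, $1\leq p\leq\infty$; and

\emph{(d)} $E=X\oplus C_p$, where $X$ is any Banach space.

\noindent In cases \emph{(a)} and \emph{(b)}, $\alpha(E)=0$, and $\B(E)$ and $\B(E)/\K(E)$ also have the Karoubi property.
\end{corollary}

\begin{proof}
In (a) and (b) the preceding remarks give $\alpha(E)=0$, and $\F(E)$ is H-unital by Lemma 2(b) and Theorem 1. Unital algebras are H-unital, and $\alpha$ does not increase on passing to a quotient. Thus Theorem 3 applies to all three algebras. Cases (c) and (d) reduce, by Lemma 2 and Theorem 2, to case (a) for $\ell_p$ and $C_p$.
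\end{proof}

The lattices in (b) form a class closed under finite direct sums. It contains $L_p[0,1]$ for $1<p<\infty$, and more generally the separable rearrangement invariant spaces on $[0,1]$ with Boyd indices strictly between $1$ and $\infty$ \cite[Proposition 2.d.4]{LT}. Operators on Hilbert space act on $E(\ell_2)$, and so case (b) is also within reach of the methods of \cite{KW}. There is no such action on $\ell_1$ or $c_0$.

\section*{Failure of the Karoubi Property}

The obstruction is the character of a finitely summable Fredholm module \cite{Cn}, whose relation to algebraic K-theory was found by Connes and Karoubi \cite{CK}. It will be evaluated on a shift running from one summand into the other, like that in Douady's proof that the invertible group of $\B(c_0\oplus\ell_2)$ is disconnected \cite{Do}. The case $m=1$ of condition (\ref{tr}) below is a known obstruction to the weak amenability of $\F(X\oplus Y)$, see \cite[Proposition 4.1]{Bl} and \cite[Theorem 3.10]{Gr1}.

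\begin{thm}
Let $E=X\oplus Y$ contain a complemented copy of $E\oplus E$. Suppose that $X$ and $Y$ have non-zero complemented subspaces $X_0$ and $Y_0$ with the bounded approximation property and with $\alpha(X_0)=\alpha(Y_0)=0$. Suppose also that, for some integer $m\geq1$ and constant $C$,
\begin{equation}\label{tr}
|\Tr(S_1T_1\cdots S_mT_m)|\leq C\prod_{i=1}^m\|S_i\|\,\|T_i\|
\end{equation}
for all finite rank operators $T_i:X\to Y$ and $S_i:Y\to X$. Then the kernel of $c_{2m}$ on $K_{2m}(\F(E))$ is a non-zero rational vector space.
\end{thm}

\begin{proof}
Since $\Kt_{2m+1}(\F(E))=0$, the kernel is $HC_{2m-1}(\F(E))$ by Corollary 1. Let $\varepsilon$ be the operator which is $1$ on $X$ and $-1$ on $Y$. For finite rank operators on $E$ put
\[\tau(a_0,\dots,a_{2m-1})=\Tr\bigl(\varepsilon[\varepsilon,a_0]\cdots[\varepsilon,a_{2m-1}]\bigr).\]
Each commutator is off-diagonal and so anticommutes with $\varepsilon$. It follows that $\tau$ changes sign when its arguments are rotated. The Leibniz rule then gives
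\[\tau\bigl(b(a_0\otimes\cdots\otimes a_{2m})\bigr)=\Tr\bigl([\varepsilon,a_{2m}][\varepsilon,a_0]\cdots[\varepsilon,a_{2m-1}]\bigr),\]
which is zero because the product is off-diagonal. By (\ref{tr}), $\tau$ extends by continuity to $\F(E)$. It thus defines a functional on $C^\lambda_{2m-1}(\F(E))$ which vanishes on boundaries, and we must find a cycle on which it is not zero.

Let $\mathfrak{B}$ be the algebra of complex $\Z\times\Z$ matrices with only finitely many non-zero diagonals, and $\mathfrak{M}$ the ideal of those with only finitely many non-zero entries. Here let $\varepsilon$ be the diagonal matrix with entries $1$ for $i\leq0$ and $-1$ for $i>0$. Then $[\varepsilon,\mathfrak{B}]\subset\mathfrak{M}$, and the same formula defines a functional $\tau$ on $C^\lambda_{2m-1}(\mathfrak{B})$ which vanishes on boundaries. Let $U=\sum_ie_{i+1,i}$ be the bilateral shift, and put
\[x=U^{-1}-1,\qquad y=U-1,\qquad w=(x\otimes y)^{\otimes m}.\]
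In $C^\lambda_{2m-2}$ rotations carry no sign, and so
\[bw=m\bigl(xy\otimes(x\otimes y)^{\otimes(m-1)}-yx\otimes(y\otimes x)^{\otimes(m-1)}\bigr).\]
On substituting $xy=yx=-x-y$, the four terms cancel in pairs after rotation. Thus $w$ is a cycle. Since $[\varepsilon,x]=2e_{0,1}$ and $[\varepsilon,y]=-2e_{1,0}$, we have $\tau(w)=(-4)^m$.

Let $\mathfrak{B}'$ and $\mathfrak{M}'$ be the subalgebras of elements commuting with $\varepsilon$. Then $\mathfrak{B}'/\mathfrak{M}'=\mathfrak{B}/\mathfrak{M}$. The ideals $\mathfrak{M}$ and $\mathfrak{M}'$ are increasing unions of unital algebras and so are H-unital. It follows from (K1) that
\[C^\lambda(\mathfrak{M})/C^\lambda(\mathfrak{M}')\longrightarrow C^\lambda(\mathfrak{B})/C^\lambda(\mathfrak{B}')\]
induces an isomorphism on homology. Now $\tau$ vanishes on $C^\lambda(\mathfrak{B}')$, and so there is $w'\in C^\lambda_{2m-1}(\mathfrak{M})$ with $bw'\in C^\lambda(\mathfrak{M}')$ and $\tau(w')=(-4)^m$.

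The spaces $X_0$ and $Y_0$ contain their own squares and so are infinite dimensional. Choose biorthogonal systems in them, indexed by $i\leq0$ and by $i>0$ respectively. These give an embedding of $\mathfrak{M}$ in $\F(E)$ which preserves $\tau$ and takes $\mathfrak{M}'$ into the block diagonal subalgebra $A_0=\F(X_0)\times\F(Y_0)$. Both factors are H-unital, by Lemma 2(b) and Theorem 1, and so $HC_*(A_0)=0$ by Theorem 3 and (K1). Hence $bw'=bw''$ for some $w''\in C^\lambda_{2m-1}(A_0)$. Since $A_0$ commutes with $\varepsilon$, we have $\tau(w'')=0$. Therefore $w'-w''$ is a cycle on which $\tau$ takes the value $(-4)^m$.
\end{proof}

\begin{lemma}
Let $2\leq r<\infty$. Suppose either that $X=c_0$ and $Y$ has cotype $r$, or that $X=\ell_1$ and $Y^*$ has cotype $r$. Then $(\ref{tr})$ holds for every integer $m>r$, and also for $m=2$ if $r=2$.
\end{lemma}

\begin{proof}
Let the $S_i$ and $T_i$ have norm one, and suppose first that $X=c_0$. For the stated $m$, every operator from a $C(K)$-space into a space of cotype $r$ is $m$-summing, by Maurey's theorem \cite[Theorem 11.14]{DJT}. So the $m$-summing norms $\pi_m(S_iT_i)$ are at most a constant $C_0$ which depends only on $Y$ and $m$. Let $W$ be the operator on $\ell_\infty^m(X)$ with the entries $S_iT_i$ in the places $(i,i+1)$, read modulo $m$, and zeros elsewhere. Then $\pi_m(W)\leq mC_0$ and $\Tr W^m=m\Tr(S_1T_1\cdots S_mT_m)$. As $m\geq2$, the eigenvalues of $W$ satisfy $\sum|\lambda_i|^m\leq\pi_m(W)^m$ \cite{JKMR}, and (\ref{tr}) follows. If $X=\ell_1$, apply this argument to the adjoints $T_i^*S_i^*:\ell_\infty\to Y^*\to\ell_\infty$.
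\end{proof}

\begin{corollary}
Let $Y$ have the bounded approximation property and $\alpha(Y)=0$. Then $\K(Y\oplus c_0)$ fails to have the Karoubi property if and only if $Y$ has finite cotype.
\end{corollary}

\begin{proof}
If $Y$ has finite cotype, use Theorem 4 and Lemma 3. If not, then $Y\oplus Y$ absorbs $Y\oplus c_0$ by Lemma 2(b) and (c). Since $Y$ contains a complemented copy of $Y\oplus Y$, the spaces $Y$ and $Y\oplus c_0$ absorb each other. Now apply Theorems 2 and 3.
\end{proof}

Thus an arbitrary space $E$ with the bounded approximation property has finite cotype exactly when the algebraic and topological K-groups of $\K(\ell_2(E)\oplus c_0)$ differ.

\section*{Direct Sums of $\cL_p$-Spaces}

Put $Z_1=\ell_1$, $Z_\infty=c_0$, and $Z_p=L_p[0,1]$ for $1<p<\infty$. Each $Z_p$ has $\alpha(Z_p)=0$. By Lemma 2(d), a finite direct sum of $\cL_p$-spaces and the direct sum of the $Z_p$ over the distinct exponents which occur absorb each other. By Theorem 2 it is therefore enough to consider sums of the latter kind in the proofs below.

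\begin{thm}
Let $E=E_1\oplus\cdots\oplus E_k$, where $E_i$ is an $\cL_{p_i}$-space. Then the following are equivalent:

$(1)$ $\K(E)$ has the Karoubi property;

$(2)$ $c_{2m}$ is injective on $K_{2m}(\K(E))$ for infinitely many $m$; and

$(3)$ either all the $p_i$ are equal, or $1<p_i<\infty$ for every $i$.
\end{thm}

\begin{proof}
Parts (b) and (c) of Corollary 2 show that (3) implies (1), and (1) obviously implies (2). Suppose that (3) fails. If some exponent is $\infty$, let $X=c_0$ and let $Y$ be the sum of the other spaces $Z_p$, which has finite cotype. Otherwise let $X=\ell_1$ and let $Y$ be the sum of the others, so that $Y^*$ has finite cotype. By Lemma 3 and Theorem 4, $c_{2m}$ is not injective for any sufficiently large $m$.
\end{proof}

For two summands the degree in which the failure begins can be located.

\begin{thm}
Let $E$ be the direct sum of an $\cL_p$-space and an $\cL_q$-space, where $p<q$ and either $p=1$ or $q=\infty$. Put $r=\max\{2,(1/p-1/q)^{-1}\}$. Then, for $\K(E)$:

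$(1)$ $c_n$ is an isomorphism for $1\leq n<2r$; and

$(2)$ $c_{2m}$ is not injective if $m>r$, nor if $m=r=2$.
\end{thm}

\begin{proof}
If $q=\infty$, then $Z_p$ has cotype $r$. If $p=1$, then $Z_q^*$ has cotype $r$. So (2) follows from Theorem 4 and Lemma 3.

For (1) it suffices, by Theorem 3, to show that $\alpha(Z_p\oplus Z_q)\leq1/(2r)$. We shall give $Z_p^N$ and $Z_q^N$ norms which make them uniformly isomorphic to $Z_p$ and $Z_q$, and for which $T\mapsto T\oplus\cdots\oplus T$ is uniformly bounded on $\B(Z_p)$ and on $\B(Z_q)$. Let $a_N$ and $b_N$ bound this map on the operators $Z_p\to Z_q$ and $Z_q\to Z_p$ respectively. Multiplying the norm of $Z_q^N$ by a suitable scalar replaces both bounds by $(a_Nb_N)^{1/2}$. It is therefore enough to arrange that $a_Nb_N=O(N^{1/r})$.

The norms of $\ell_p^N(Z_p)$ and $\ell_q^N(Z_q)$ give $a_N=1$ and $b_N=N^{1/p-1/q}$. This settles the case $r>2$, and it remains to obtain $a_Nb_N=O(N^{1/2})$.

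If one summand $Z$ is reflexive, use the norm of $Z(\ell_2^N)$ for it, and that of $\ell_1(\ell_1^N)$ or $c_0(\ell_\infty^N)$ for the other. The identity map from $\ell_1^N$ or $\ell_\infty^N$ to $\ell_2^N$ has distortion $N^{1/2}$, and so (\ref{gk}) gives $a_Nb_N\leq\kappa^2N^{1/2}$.

Finally let $p=1$ and $q=\infty$, and let $\Phi$ be the unitary Fourier matrix of order $N$. Use the norm of $\ell_1(\ell_1^N)$ and the norm $y\mapsto\|(1\otimes\Phi)y\|_{c_0(\ell_\infty^N)}$. The norm of an operator from $\ell_1$ to $c_0$ is the supremum of the moduli of its entries, and so we may take $a_N=N^{-1/2}$. Since $\Phi$ is unitary, passing through $c_0(\ell_2^N)$ and $\ell_1(\ell_2^N)$ and using (\ref{gk}) gives $b_N=\kappa N$.
\end{proof}

\begin{corollary}
As abelian groups, $K_n(\K(\ell_1\oplus\ell_2))$ is $0$, $\Z$, $0$, $\Z\oplus\C$ for $n=1,2,3,4$, and the same holds for $c_0\oplus\ell_2$ and $\ell_1\oplus c_0$. If $m\geq3$ and $m-\frac12<q/(q-1)<m$, then $2m$ is the first degree in which $c_n$ fails to be an isomorphism for $\K(\ell_1\oplus\ell_q)$.
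\end{corollary}

\begin{proof}
Only the description of $K_4$ is not contained in Theorem 6. For each of the three spaces $E$ we have shown that $\alpha(E)\leq1/4$, and so $HC_1$ and $HC_2$ of $\K(E)$ vanish. By Corollary 1, $K_4\cong\Z\oplus HC_3$, and $HC_3\neq0$ by Theorem 6. By (\ref{sbi}) and (K1), $HC_3\cong HH_3(\B(E),\K(E))$. This is a complex vector space, with scalars acting on the first factor of a chain. Its cardinality is at most that of the continuum because $E$ is separable. It is therefore isomorphic to $\C$ as a rational vector space.
\end{proof}

It follows that $\alpha(\ell_1\oplus\ell_2)=1/4$, and that the strict inequality $n\,\alpha(B)<1$ in Theorem 3 cannot be relaxed.

\section*{Remarks and Open Questions}

The spaces for which Theorem 5 gives a negative answer are not reflexive. If $E$ is not required to contain its square, then the Karoubi property can fail for a uniformly convex space, and already in degree one. The space below is of a standard kind, and the proof uses an approximate form of the determinant in \cite{HS}.

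\begin{prop}
There is a uniformly convex space $E$ with an unconditional basis such that $K_1(\K(E))\neq0$.
\end{prop}

\begin{proof}
Choose inductively $p_1>p_2>\cdots>2$ and integers $n_k$ with
\[n_k^{1/2-1/p_k}\geq k,\qquad n_k\geq k(n_1+\cdots+n_{k-1}),\qquad n_k^{1/2-1/p_{k+1}}\leq2.\]
Let $E$ be the $\ell_2$-sum of the spaces $\ell_{p_k}^{n_k}$. Let $P_k$ be the projection onto the $k$th summand, and put $\tau_k(T)=\Tr(P_kT)/n_k$.

Let $S$ and $T$ be contractions on $E$. The operator $P_kS(\sum_{j<k}P_j)TP_k$ has rank at most $n_k/k$, and so $|\tau_k|$ is at most $1/k$ on it. By Lewis's theorem \cite{Le}, an $n$-dimensional subspace of $L_p$ is $n^{|1/2-1/p|}$-isomorphic to a Hilbert space. Applying this in each later summand shows that $V=P_kS(\sum_{j>k}P_j)TP_k$ factors through a Hilbert space with constant at most $2$. So does its average under conjugation by signed permutations, which is $\tau_k(V)P_k$. As $\ell_{p_k}^{n_k}$ is at distance at least $k$ from Hilbert space, $|\tau_k(V)|\leq2/k$. Therefore
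\begin{equation}\label{at}
|\tau_k(ST-TS)|\leq6\|S\|\,\|T\|/k\qquad(S,T\in\B(E)).
\end{equation}

Extend $\tau_k$ to matrices by summing over the diagonal. Let $GL_d$ be the group of invertible elements of $1+M_d(\K(E))$. For a smooth path $\gamma$ in $GL_d$ starting at $1$, let $\Delta(\gamma)$ be the sequence $\bigl(\int_0^1\tau_k(\gamma'\gamma^{-1})\,dt\bigr)_k$, taken modulo the sequences which are $O(1/k)$. By (\ref{at}), $\Delta$ is additive on pointwise products and is unchanged by conjugation by invertible matrices over $\B(E)$. It is also unchanged by homotopies with fixed endpoints, because $\partial_s(\gamma_t\gamma^{-1})-\partial_t(\gamma_s\gamma^{-1})=[\gamma_s\gamma^{-1},\gamma_t\gamma^{-1}]$.

From the topological K-groups, $GL=\bigcup GL_d$ is path connected and its fundamental group is generated by $t\mapsto\exp(2\pi itp)$, where $p\leq P_1$ is a rank one projection. As $\Delta$ vanishes on this loop, it depends only on $\gamma(1)$ and defines a homomorphism on $K_1(\K(E))$. Its value on $\exp(\sum_kk^{-1/2}P_k)$ is the class of $(k^{-1/2})_k$, which is not zero.
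\end{proof}

These results do not characterize the Karoubi property among all spaces with the bounded approximation property. Every positive example above is obtained from a space with $\alpha=0$ by Theorem 2.

\begin{ques}
Suppose that $E$ has the bounded approximation property and $\K(E)$ has the Karoubi property. Must there be a space $Y$ with $\alpha(Y)=0$ such that $E$ and $Y$ absorb each other?
\end{ques}

Theorem 6 leaves at most two degrees undecided below the first failure which it exhibits.

\begin{ques}
In Theorem 6, does the first failure always occur in degree $2\lceil r\rceil$?
\end{ques}

Some hypothesis is needed in Theorem 1, since for Pisier's space $P$ the algebra $\F(P)$ is not spanned by its products \cite{DJ}.

\begin{ques}
Is $\F(E)$ H-unital whenever it is spanned by its products?
\end{ques}

\begin{thebibliography}{JKMR}
\small
\bibitem[AC]{AC} B. Abadie and G. Corti\~nas, Homotopy invariance through small stabilizations, arXiv:1212.5901.
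\bibitem[Bl]{Bl} A. Blanco, On the weak amenability of $\mathcal{A}(X)$ and its relation with the approximation property, \emph{J. Funct. Anal.} 203 (2003), 1--26.
\bibitem[Cn]{Cn} A. Connes, Non-commutative differential geometry, \emph{Publ. Math. IH\'ES} 62 (1985).
\bibitem[CK]{CK} A. Connes and M. Karoubi, Caract\`ere multiplicatif d'un module de Fredholm, \emph{K-Theory} 2 (1988), 431--463.
\bibitem[Co1]{Co1} G. Corti\~nas, The obstruction to excision in K-theory and in cyclic homology, \emph{Invent. Math.} 164 (2006), 143--173.
\bibitem[Co2]{Co2} G. Corti\~nas, Algebraic v.\ topological K-theory: a friendly match, arXiv:0903.3983.
\bibitem[CP]{CP} G. Corti\~nas and N. C. Phillips, Algebraic K-theory and properly infinite $C^*$-algebras, arXiv:1402.3197.
\bibitem[CT]{CT} G. Corti\~nas and A. Thom, Comparison between algebraic and topological K-theory of locally convex algebras, \emph{Adv. Math.} 218 (2008), 266--307.
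\bibitem[CMR]{CMR} J. Cuntz, R. Meyer and J. Rosenberg, \emph{Topological and Bivariant K-Theory}, Birkh\"auser, 2007.
\bibitem[DJ]{DJ} H. G. Dales and H. Jarchow, Continuity of homomorphisms and derivations from algebras of approximable and nuclear operators, \emph{Math. Proc. Cambridge Philos. Soc.} 116 (1994), 465--473.
\bibitem[DJT]{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely Summing Operators}, Cambridge University Press, 1995.
\bibitem[Do]{Do} A. Douady, Un espace de Banach dont le groupe lin\'eaire n'est pas connexe, \emph{Indag. Math.} 27 (1965), 787--789.
\bibitem[Gr1]{Gr1} N. Gr\o nb\ae k, Self-induced Banach algebras, arXiv:math/0311528.
\bibitem[Gr2]{Gr2} N. Gr\o nb\ae k, Bounded Hochschild cohomology of Banach algebras with a matrix-like structure, \emph{Trans. Amer. Math. Soc.} 358 (2006), 2651--2662.
\bibitem[HS]{HS} P. de la Harpe and G. Skandalis, D\'eterminant associ\'e \`a une trace sur une alg\`ebre de Banach, \emph{Ann. Inst. Fourier} 34 (1984), 241--260.
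\bibitem[Jo]{Jo} W. B. Johnson, Factoring compact operators, \emph{Israel J. Math.} 9 (1971), 337--345.
\bibitem[JKMR]{JKMR} W. B. Johnson, H. K\"onig, B. Maurey and J. R. Retherford, Eigenvalues of $p$-summing and $\ell_p$-type operators in Banach spaces, \emph{J. Funct. Anal.} 32 (1979), 353--380.
\bibitem[KW]{KW} M. Karoubi and M. Wodzicki, Algebraic and Hermitian K-theory of $\K$-rings, arXiv:1310.4123.
\bibitem[Le]{Le} D. R. Lewis, Finite dimensional subspaces of $L_p$, \emph{Studia Math.} 63 (1978), 207--212.
\bibitem[LP]{LP} J. Lindenstrauss and A. Pe\l czy\'nski, Absolutely summing operators in $\cL_p$-spaces and their applications, \emph{Studia Math.} 29 (1968), 275--326.
\bibitem[LR]{LR} J. Lindenstrauss and H. P. Rosenthal, The $\cL_p$ spaces, \emph{Israel J. Math.} 7 (1969), 325--349.
\bibitem[LT]{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.
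\bibitem[Lo]{Lo} J.-L. Loday, \emph{Cyclic Homology}, Springer, 1992.
\bibitem[NR]{NR} A. Neeman and A. Ranicki, Noncommutative localisation in algebraic K-theory I, \emph{Geom. Topol.} 8 (2004), 1385--1425.
\bibitem[Ro]{Ro} J. Rosenberg, Comparison between algebraic and topological K-theory for Banach algebras and $C^*$-algebras, in \emph{Handbook of K-Theory}, Springer, 2005.
\bibitem[SW]{SW} A. A. Suslin and M. Wodzicki, Excision in algebraic K-theory, \emph{Ann. of Math.} 136 (1992), 51--122.
\bibitem[Wi]{Wi} G. A. Willis, Homological properties of the algebra of compact operators on a Banach space, arXiv:1212.0679.
\bibitem[Wo1]{Wo1} M. Wodzicki, Vanishing of cyclic homology of stable $C^*$-algebras, \emph{C. R. Acad. Sci. Paris} 307 (1988), 329--334.
\bibitem[Wo2]{Wo2} M. Wodzicki, Excision in cyclic homology and in rational algebraic K-theory, \emph{Ann. of Math.} 129 (1989), 591--639.
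\bibitem[Wo3]{Wo3} M. Wodzicki, Homological properties of rings of functional-analytic type, \emph{Proc. Natl. Acad. Sci. USA} 87 (1990), 4910--4911.
\bibitem[Wo4]{Wo4} M. Wodzicki, Algebraic K-theory and functional analysis, in \emph{First European Congress of Mathematics}, Vol.~II, Birkh\"auser, 1994, 485--496.
\end{thebibliography}

\end{document}
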